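\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RT}{\R\times\T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the $L^4$-estimate for ZK]
{A short proof of the $L^4$ Strichartz estimate for the Zakharov-Kuznetsov
equation on $\RT$ and an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

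\begin{abstract}
We give a short elementary proof of the $L^4$-estimate for the
Zakharov-Kuznetsov equation on $\RT$. The estimate is due to Nowicki-Koth with
an $\epsilon$-loss of derivatives, and to Ba\c{s}ako\u{g}lu, Hu, Wang, and
Y{\i}lmaz without loss. Our proof has no loss and gains $\frac1{16}$ of a
derivative in the non-periodic variable. The same argument shows that the
modified Zakharov-Kuznetsov equation is locally well-posed in $H^s(\RT)$ for
$s>\frac38$, which contains the known range $s>\frac{11}{24}$.
\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem for the modified Zakharov-Kuznetsov equation (mZK) on the
cylinder is
\begin{equation}\label{CP}\tag{CP}
\partial_tu+\partial_x\Delta_{xy}u=\pm\partial_x(u^3),\qquad
u(0)=u_0\in H^s(\RT),
\end{equation}
with $u$ real-valued. It is the cubic counterpart of the quadratic equation (ZK)
introduced in \cite{ZK} to describe waves in a magnetized plasma. On $\R^2$, mZK
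is locally well-posed for $s\geq\frac14$ \cite{Kinoshita}. On $\RT$, the study of
ZK began with Linares, Pastor, and Saut \cite{LPS}, and Molinet and Pilod
\cite{MP} reached the energy space by means of a bilinear estimate.

Progress on \eqref{CP} has followed progress on $L^4$-estimates in the Bourgain
spaces $X_{s,b}$. Farah and Molinet \cite{FM} proved
$X_{\frac16,\frac38}\hookrightarrow L^4$ and solved \eqref{CP} for $s>\frac56$.
Nowicki-Koth \cite[Theorem 1.1]{NK} then obtained
\begin{equation}\label{old}
\norm{u}_{L^4(\R\times\RT)}\lesssim_{\epsilon,b}\norm{u}_{X_{\epsilon,b}},
\qquad \epsilon>0,\quad b>\tfrac12.
\end{equation}
Using bilinear refinements of \eqref{old} and a long case analysis of the
resonance function, he solved \eqref{CP} for $s>\frac{11}{24}$
\cite[Theorem 1.3]{NK}. To our knowledge this is the lowest threshold obtained
so far; see also the overview in \cite{NK2}. Recently, Ba\c{s}ako\u{g}lu, Hu,
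Wang, and Y{\i}lmaz \cite{BHWY} proved \eqref{old} with $\epsilon=0$.

Both proofs of \eqref{old} follow Takaoka and Tzvetkov \cite{TT} in estimating
the measure of neighborhoods of conics in $\R\times\Z$. These conics can be
ellipses or hyperbolas, and they can degenerate. In \cite{NK} the possibilities
are computed one at a time. In \cite{BHWY} the interactions are decomposed
according to three singular lines, and the pieces are treated with a measure
estimate for semi-algebraic sets \cite{DWWZ} and with the method of Deng, Fan,
and Zhao \cite{DFZ}. We prove the following stronger estimate without measuring
any such set.

\begin{theorem}\label{L4}
For every $b>\frac12$ and every $u\in X_{0,b}$,
\begin{equation}\label{new}
\norm{J_x^{\frac1{16}}u}_{L^4(\R\times\RT)}\lesssim_b\norm{u}_{X_{0,b}}.
\end{equation}
In particular, \eqref{old} holds for all $\epsilon\geq0$ and $b>\frac12$.
\end{theorem}

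We expand the fourth power of the norm and freeze the four periodic frequencies
$q_1,\dots,q_4$. What remains is a one-dimensional integral, in which a standard
bilinear estimate gains the square root of the largest difference between the
four group velocities. The main observation is that this difference is at least
the product of the two smallest of $\abs{q_1+q_2}$, $\abs{q_1+q_3}$,
$\abs{q_1+q_4}$. The reason is that three vectors in a plane cannot be pairwise
almost orthogonal. The resulting gain is enough to sum over the $q_i$ by the
Cauchy-Schwarz inequality.

The quadrilinear estimate behind Theorem \ref{L4} also controls the nonlinearity
of \eqref{CP}. The proof has two cases and does not use the resonance function.

\begin{theorem}\label{LWP}
Let $\frac38<r\leq s$, and let $b>\frac12$ be sufficiently close to $\frac12$.
For every $u_0\in H^s(\RT)$ there are $\delta=\delta(\norm{u_0}_{H^r})>0$ and a
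unique solution $u\in X_{s,b}^\delta$ of \eqref{CP}. On a neighborhood of $u_0$
in $H^s(\RT)$, the flow map is defined and real analytic with values in
$X_{s,b}^\delta$.
\end{theorem}

These results contain Theorems 1.1 and 1.3 of \cite{NK} and the cubic case of
Theorem 1.2 there. For higher powers, that theorem is deduced in \cite{NK} from
\eqref{old} and further Strichartz estimates; we do not revisit this deduction.

Several of our ingredients are known. Viewing each periodic mode as an Airy wave
is an idea from \cite[Proposition 3.4]{NK}. Proposition \ref{bilinear} below is
a variant of standard one-dimensional estimates. The sums of pairs of
frequencies, and the freedom to pair the four factors in different ways, are
also used in \cite{DFZ,BHWY}. Our contribution is Lemma \ref{geometry} and its
use in summing over the periodic frequencies. The only results we quote are the
usual linear estimates \eqref{linear}, which are needed only for the fixed-point
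argument.

\section{Preliminaries}

\subsection{Notation}

Let $\T=\R/2\pi\Z$ and $\jb{\cdot}=(1+\abs{\cdot}^2)^{1/2}$. The space-time
Fourier transform of $u(t,x,y)$ is $\hat u(\tau,\xi,q)$, and $J_x^\sigma$ is the
multiplier with symbol $\jb{\xi}^\sigma$. For $z=(\xi,q)\in\R\times\Z$, the phase
and its $\xi$-derivative are
\[
\phi(z)=\xi^3+\xi q^2,\qquad v(z)=3\xi^2+q^2.
\]
Up to sign, $v$ is the group velocity in the $x$-direction. We write
$z_i=(\xi_i,q_i)$ and $v_i=v(z_i)$. For frequencies with $z_1+z_2+z_3+z_4=0$ we
set
\[
V\coloneqq\max_{i,j}\abs{v_i-v_j},\qquad
\Xi\coloneqq\max_i\jb{\xi_i},\qquad
D\coloneqq\min_{2\leq i<j\leq4}\abs{q_1+q_i}\abs{q_1+q_j}.
\]
The symbol $\sum_*$ denotes summation over $q_1+\dots+q_4=0$, and $\int_*$
denotes integration over $\tau_1+\dots+\tau_4=\xi_1+\dots+\xi_4=0$. For a weight
$m=m(z_1,\dots,z_4)\geq0$, let
\[
\Lambda[m](u_1,\dots,u_4)\coloneqq
\sum\nolimits_*\int_* m\prod_{i=1}^4\abs{\hat u_i(\tau_i,\xi_i,q_i)}.
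\]

\subsection{Function spaces}

For $q\in\Z$ and a function $F$ on $\R^2$, put
$\norm{F}_{q,b}\coloneqq\norm{\jb{\tau-\phi(\xi,q)}^bF}_{L^2_{\tau\xi}}$. The
norm of $X_{s,b}$ is given by
\[
\norm{u}_{X_{s,b}}^2\coloneqq
\sum_{q\in\Z}\norm{\jb{(\xi,q)}^s\hat u(\cdot,\cdot,q)}_{q,b}^2.
\]
Since $\phi$ is odd in $\xi$ and even in $q$, the reflection
$F\mapsto F(-\,\cdot)$ preserves $\norm{F}_{q,b}$, and complex conjugation
preserves $\norm{u}_{X_{s,b}}$. The space of restrictions to a time interval $I$
is denoted by $X_{s,b}^I$, and by $X_{s,b}^\delta$ if $I=[-\delta,\delta]$.

Let $U(t)=e^{-t\partial_x\Delta_{xy}}$. If $0<\epsilon<\frac14$, $0\in I$, and
$\abs I\leq1$, then \cite[Lemma 2.1]{GTV} gives
\begin{equation}\label{linear}
\begin{aligned}
\norm{U(t)u_0}_{X^I_{s,\frac12+\epsilon}}&\lesssim\norm{u_0}_{H^s},\\
\Big\lVert\int_0^tU(t-t')f(t')\dd t'\Big\rVert_{X^I_{s,\frac12+\epsilon}}
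&\lesssim\abs I^\epsilon\norm{f}_{X^I_{s,-\frac12+2\epsilon}}.
\end{aligned}
\end{equation}
Spatial Fourier multipliers commute with $U(t)$. Hence \eqref{linear} holds with
the same constants when $\jb z^s$ is replaced by any other positive weight.

\section{Linear and bilinear Strichartz estimates}

We first treat two fixed periodic modes. With the first weight below, the
estimate is the one-dimensional step in \cite[Proposition 3.6]{MP} and
\cite[Proposition 3.1]{NK}; compare \cite{Gruenrock} for the Airy equation. With
the second weight, it rests on a classical computation, see \cite{KPV}.

\begin{prop}\label{bilinear}
Let $b>\frac12$, $q_1,q_2\in\Z$, and $F_1,F_2\geq0$. Write $\xi_2=\xi-\xi_1$, and
let $m=\abs{v_1-v_2}^{\frac12}$ or $m=\jb{\xi_1}^{\frac14}$. Then, uniformly in
$q_1$ and $q_2$,
\begin{equation}\label{bil}
\Big\lVert\int_{\R^2}m\,F_1(\tau_1,\xi_1)F_2(\tau-\tau_1,\xi_2)
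\dd\tau_1\dd\xi_1\Big\rVert_{L^2_{\tau\xi}}
\lesssim_b\norm{F_1}_{q_1,b}\norm{F_2}_{q_2,b}.
\end{equation}
Adding the two estimates gives \eqref{bil} for $m=\jb{v_1-v_2}^{\frac12}$ as
well.
\end{prop}

\begin{proof}
We apply the Cauchy-Schwarz inequality and integrate in $\tau_1$, using
$\jb\cdot^{-2b}*\jb\cdot^{-2b}\lesssim\jb\cdot^{-2b}$. It remains to bound
\[
\mathcal I\coloneqq\int m^2\jb{\tau-h(\xi_1)}^{-2b}\dd\xi_1,\qquad
h(\xi_1)\coloneqq\phi(\xi_1,q_1)+\phi(\xi-\xi_1,q_2),
\]
uniformly in $(\tau,\xi)$, where $\xi_1$ runs over the values allowed by the
supports of $F_1$ and $F_2$. The function $h$ is a polynomial of degree at most
two. Its quadratic coefficient is $3\xi$, and $h'=v_1-v_2$.

If $m^2=\abs{v_1-v_2}=\abs{h'}$, a change of variables gives
$\mathcal I\leq2\int_\R\jb{\eta}^{-2b}\dd\eta$.

Now let $m=\jb{\xi_1}^{1/4}$. By Plancherel's theorem, the left side of
\eqref{bil} is a multiple of the $L^2$-norm of a product of two functions.
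Reflecting $F_1$ or $F_2$ conjugates one of these functions, so it changes
neither side of \eqref{bil}. After splitting $F_1$ and $F_2$ into two pieces
each, we may therefore assume $\xi_1,\xi_2\geq0$, that is, $0\leq\xi_1\leq\xi$.
For $\xi\leq1$ it is then clear that $\mathcal I\lesssim1$. For $\xi>1$,
completing the square gives
\[
\mathcal I\leq\jb\xi^{\frac12}(3\xi)^{-\frac12}
\sup_{\sigma\in\R}\int_\R\jb{\sigma-\eta^2}^{-2b}\dd\eta\lesssim_b1,
\]
because the preimage of a unit interval under $\eta\mapsto\eta^2$ has measure at
most $2$.
\end{proof}

The next lemma shows that separation of the periodic frequencies forces
separation of the velocities.

\begin{lemma}\label{geometry}
If $z_1+z_2+z_3+z_4=0$, then $V\geq D$.
\end{lemma}

\begin{proof}
Write $z_1+z_j=(\alpha_j,A_j)$ for $j=2,3,4$. Two of the three real numbers
$\alpha_jA_j$ have a nonnegative product. By symmetry, let these be the ones with
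$j=3,4$. Then $\alpha_3\alpha_4$ and $A_3A_4$ do not have opposite signs. Any
four numbers with sum zero satisfy
$x_1^2+x_2^2-x_3^2-x_4^2=2(x_1+x_3)(x_1+x_4)$. Applying this to the $\xi_i$ and
to the $q_i$, we find
\[
2V\geq\abs{v_1+v_2-v_3-v_4}=2\abs{3\alpha_3\alpha_4+A_3A_4}
\geq2\abs{A_3A_4}\geq2D.\qedhere
\]
\end{proof}

A gain of $\jb D^{-1/2}$ suffices for the summation, by a Schur test.

\begin{lemma}\label{sum}
For nonnegative $g_1,\dots,g_4\in\ell^2(\Z)$,
\[
\sum\nolimits_*\jb D^{-\frac12}\prod_{i=1}^4g_i(q_i)
\lesssim\prod_{i=1}^4\norm{g_i}_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Put $A=q_1+q_3$ and $B=q_1+q_4$. By symmetry in the indices $2,3,4$, we may
restrict the sum to $\abs{q_1+q_2}\geq\abs A\geq\abs B$, where $D=\abs{AB}$.
The Cauchy-Schwarz inequality bounds it by $(S_{13}S_{24})^{1/2}$, where
\[
S_{ij}\coloneqq\sum_{*,\ \abs B\leq\abs A}\jb{AB}^{-\frac12}g_i(q_i)^2g_j(q_j)^2.
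\]
Either of the pairs $(q_1,q_3)$ and $(q_2,q_4)$ determines
$A=q_1+q_3=-(q_2+q_4)$, and together with $B$ it determines all four $q_i$.
For every $A\in\Z$ we have
\[
\sum_{\abs B\leq\abs A}\jb{AB}^{-\frac12}
\leq1+2\sum_{1\leq B\leq\abs A}(\abs AB)^{-\frac12}\leq5.
\]
Thus $S_{ij}\leq5\norm{g_i}_{\ell^2}^2\norm{g_j}_{\ell^2}^2$ for both pairs.
\end{proof}

Both theorems will follow from the next proposition.

\begin{prop}\label{quadrilinear}
Let $b>\frac12$ and $u_1,\dots,u_4\in X_{0,b}$, and put
$g_i(q)\coloneqq\norm{\hat u_i(\cdot,\cdot,q)}_{q,b}$. Whenever
$q_1+\dots+q_4=0$, we have
\begin{equation}\label{frozen}
\int_*\jb V^{\frac12}\,\Xi^{\frac14}
\prod_{i=1}^4\abs{\hat u_i(\tau_i,\xi_i,q_i)}\lesssim_b\prod_{i=1}^4g_i(q_i).
\end{equation}
Moreover,
\begin{equation}\label{summed}
\Lambda[\Xi^{\frac14}](u_1,\dots,u_4)\lesssim_b\prod_{i=1}^4\norm{u_i}_{X_{0,b}}.
\end{equation}
\end{prop}

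\begin{proof}
We have the pointwise bound
\[
\jb V^{\frac12}\,\Xi^{\frac14}\lesssim
\sum_{i,j,l\text{ distinct}}\jb{v_i-v_j}^{\frac12}\jb{\xi_l}^{\frac14}.
\]
To see this, suppose that $\xi_1$ and $\xi_2$ are the two largest of the $\xi_i$
in absolute value. The $\xi_i$ sum to zero, so
$\jb{\xi_1},\jb{\xi_2}\geq\Xi/3$. By the triangle inequality, some $j\neq3$
satisfies $\abs{v_3-v_j}\geq V/2$. Now take $i=3$ and
$l\in\{1,2\}\setminus\{j\}$.

By symmetry, it is thus enough to prove \eqref{frozen} with the weight
$\jb{v_1-v_2}^{1/2}\jb{\xi_3}^{1/4}$. We apply the Cauchy-Schwarz inequality in
the variable $(\tau_1+\tau_2,\xi_1+\xi_2)=-(\tau_3+\tau_4,\xi_3+\xi_4)$.
Proposition \ref{bilinear}, used once for the first two factors and once for the
last two, gives \eqref{frozen}.

Since $D$ depends only on the $q_i$, Lemma \ref{geometry} and \eqref{frozen} yield
\[
\Lambda[\Xi^{\frac14}](u_1,\dots,u_4)
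\lesssim_b\sum\nolimits_*\jb D^{-\frac12}\prod_{i=1}^4g_i(q_i).
\]
Now \eqref{summed} follows from Lemma \ref{sum}, because
$\norm{g_i}_{\ell^2}=\norm{u_i}_{X_{0,b}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L4}]
By density, we may assume that $\hat u$ is bounded and compactly supported. As
$\prod_i\jb{\xi_i}^{1/16}\leq\Xi^{1/4}$, Plancherel's theorem and \eqref{summed}
give
\[
\norm{J_x^{\frac1{16}}u}_{L^4}^4\lesssim
\Lambda[\Xi^{\frac14}](u,u,\bar u,\bar u)\lesssim_b\norm{u}_{X_{0,b}}^4.
\]
Applying this to $J_x^{-1/16}u$ gives \eqref{old} for all $\epsilon\geq0$.
\end{proof}

\begin{rem}
There is no conflict with the failure of \eqref{old} for $\epsilon<0$, shown in
\cite[Proposition 3.10]{NK}, since the counterexample there is supported in
$\abs\xi\leq1$. We do not claim that $\frac1{16}$, or the threshold $\frac38$ in
Theorem \ref{LWP}, is optimal.
\end{rem}

\section{Local well-posedness theory for mZK}

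\subsection{The trilinear estimate}

The following proposition extends \cite[Proposition 4.3]{NK}.

\begin{prop}\label{trilinear}
Let $s>\frac38$ and $0<48\epsilon<\gamma\coloneqq\min(\frac14,2s-\frac34)$. Then
\begin{equation}\label{tri}
\norm{\partial_x(u_1u_2u_3)}_{X_{s,-\frac12+2\epsilon}}
\lesssim\prod_{i=1}^3\norm{u_i}_{X_{s,\frac12+\epsilon}}.
\end{equation}
\end{prop}

\begin{proof}
Let $b=\frac12+\epsilon$. By duality, it suffices to show
\begin{equation}\label{dual}
\Lambda\bigg[\frac{\abs{\xi_4}\jb{z_4}^s}{\jb{z_1}^s\jb{z_2}^s\jb{z_3}^s}\bigg]
(u_1,\dots,u_4)\lesssim
\norm{u_4}_{X_{0,\frac12-2\epsilon}}\prod_{i=1}^3\norm{u_i}_{X_{0,b}}.
\end{equation}
Suppose first that each $\hat u_i$ is supported in $N_i\leq\jb{z_i}<2N_i$, with
$N_i\in\{1,2,4,\dots\}$. Let $N$ be the largest of the $N_i$, and let $M$ be the
product of the two smallest. We claim that
\begin{equation}\label{block}
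\Lambda[\abs{\xi_4}](u_1,\dots,u_4)\lesssim
N^{-\frac14}M^{\frac12}\prod_{i=1}^4\norm{u_i}_{X_{0,b}}.
\end{equation}
We use $\abs{\xi_4}\leq\Xi\lesssim N^{3/4}\Xi^{1/4}$ and distinguish two cases.

\smallskip\noindent
(i) \underline{All $N_i\geq N/2$}: Here $N^{3/4}\sim N^{-1/4}M^{1/2}$, so
\eqref{block} follows from \eqref{summed}.

\smallskip\noindent
(ii) \underline{Some $N_i\leq N/4$}: Since $\jb z^2\leq1+v(z)\leq3\jb z^2$, we
have $V\geq N^2-12(N/4)^2=N^2/4$. Hence
$\abs{\xi_4}\lesssim N^{-1/4}\jb V^{1/2}\Xi^{1/4}$, and \eqref{frozen} bounds the
left side of \eqref{block} by a multiple of $N^{-1/4}\sum_*\prod_ig_i(q_i)$. We
apply Young's inequality, placing the two $g_i$ with the smallest $N_i$ in
$\ell^1$ and the other two in $\ell^2$. As
$\norm{g_i}_{\ell^1}\lesssim N_i^{1/2}\norm{g_i}_{\ell^2}$, we obtain
\eqref{block}.

\smallskip
Next we lower the modulation exponent of $u_4$. Write $u_4=u_4'+u_4''$, where
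$\hat u_4'$ is the restriction of $\hat u_4$ to
$\jb{\tau-\phi(z)}\leq N^{16}$. Then
\[
\norm{u_4'}_{X_{0,b}}\leq N^{48\epsilon}\norm{u_4}_{X_{0,\frac12-2\epsilon}},
\qquad
\norm{u_4''}_{X_{0,0}}\leq N^{-4}\norm{u_4}_{X_{0,\frac12-2\epsilon}}.
\]
For $u_4'$ we use \eqref{block}. For $u_4''$, Young's inequality and the bound
$\norm{\hat u_i}_{L^1}\lesssim N\norm{u_i}_{X_{0,b}}$ for $i=1,2$ give
\[
\Lambda[\abs{\xi_4}](u_1,u_2,u_3,u_4'')
\lesssim N^3\norm{u_4''}_{X_{0,0}}\prod_{i=1}^3\norm{u_i}_{X_{0,b}}.
\]
Altogether,
\[
\Lambda[\abs{\xi_4}](u_1,\dots,u_4)\lesssim N^{48\epsilon-\frac14}M^{\frac12}
\norm{u_4}_{X_{0,\frac12-2\epsilon}}\prod_{i=1}^3\norm{u_i}_{X_{0,b}}.
\]

The form vanishes unless the two largest $N_i$ are comparable. In that case
$N_1N_2N_3N_4\sim N^2M$, and so $N_4^s(N_1N_2N_3)^{-s}\lesssim M^{-s}$. Since
$1\leq M\leq N^2$, the localized functions satisfy \eqref{dual} with a constant
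\[
\lesssim N^{48\epsilon-\frac14}M^{\frac12-s}\leq N^{48\epsilon-\gamma}.
\]
This is a negative power of $N$, and only $O((1+\log N)^3)$ dyadic quadruples
have maximum $N$. Summing over the quadruples proves \eqref{dual} in general.
\end{proof}

\subsection{The fixed-point argument}

The rest is standard. We include it to show that the lifespan depends only on
the lower norm of the data.

\begin{proof}[Proof of Theorem \ref{LWP}]
Let $b=\frac12+\epsilon$, with $\epsilon$ admissible in Proposition
\ref{trilinear} at regularity $r$. Choose $\lambda>0$ with
$\lambda\norm{u_0}_{H^s}\leq1$, and put $\rho(z)=1+\lambda\jb z^{s-r}$. Then
\[
\rho(z_1+z_2+z_3)\leq3^{s-r}\rho(z_1)\rho(z_2)\rho(z_3).
\]
The norms in \eqref{tri} depend only on the moduli of the Fourier transforms.
Therefore \eqref{tri} holds with the weight $\jb z^r\rho(z)$ in place of
$\jb z^s$, with a constant independent of $\lambda$.

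Let $Y^\delta$ be the space of real-valued functions in $X_{s,b}^\delta$, with
the equivalent norm defined by this weight. Solutions of \eqref{CP} are the
fixed points of
\[
\Phi(u)\coloneqq U(t)u_0\pm\mathcal T(u,u,u),\qquad
\mathcal T(u_1,u_2,u_3)\coloneqq\int_0^tU(t-t')\partial_x(u_1u_2u_3)(t')\dd t'.
\]
By \eqref{linear} and the weighted form of \eqref{tri}, there is
$C=C(r,s,\epsilon)$ such that, for $\delta\leq\frac12$,
\[
\norm{U(t)u_0}_{Y^\delta}\leq C(1+\norm{u_0}_{H^r})\eqqcolon\frac R2,\qquad
\norm{\mathcal T(u_1,u_2,u_3)}_{Y^\delta}
\leq C\delta^\epsilon\prod_{i=1}^3\norm{u_i}_{Y^\delta}.
\]
Choose $\delta=\delta(\norm{u_0}_{H^r})$ with $C\delta^\epsilon R^2\leq\frac16$.
Then $\Phi$ maps the closed ball of radius $R$ in $Y^\delta$ into itself, and its
derivative there has norm at most $\frac12$. Thus $\Phi$ has a fixed point $u$.

The map $(u,u_0)\mapsto u-\Phi(u)$ is a continuous polynomial on
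$Y^\delta\times H^s$, and its derivative in $u$ is invertible at this fixed point.
By the implicit function theorem, all data in a neighborhood of $u_0$ have a
solution in $Y^\delta$, and this solution depends analytically on the data.

Finally, let $u,\tilde u\in X_{s,b}^\delta$ be two solutions that agree at a time
$t_0$. For every short interval $I\subseteq[-\delta,\delta]$ containing $t_0$, the
same estimates and a translation in time give
\[
\norm{u-\tilde u}_{X_{s,b}^I}\lesssim\abs I^\epsilon
\big(\norm{u}_{X_{s,b}^\delta}+\norm{\tilde u}_{X_{s,b}^\delta}\big)^2
\norm{u-\tilde u}_{X_{s,b}^I}.
\]
Hence $u=\tilde u$ on $I$ once $\abs I$ is below a bound independent of $t_0$.
Starting from $t_0=0$, finitely many such steps prove uniqueness on
$[-\delta,\delta]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHWY}
E.~Ba\c{s}ako\u{g}lu, W.~Hu, Y.~Wang, and O.~Y{\i}lmaz,
\emph{Sharp $L^4$ Strichartz estimate for the Zakharov--Kuznetsov equation on
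$\RT$}, arXiv:2610.37805 (2026).

\bibitem{DFZ}
Y.~Deng, C.~Fan, and Z.~Zhao,
\emph{Sharp $L^4$ Strichartz estimate for hyperbolic Schr\"odinger equation on
$\RT$}, arXiv:2511.15157 (2025).

\bibitem{DWWZ}
Y.~Deng, H.~Wang, Y.~Wang, and Z.~Zhao,
\emph{On restricted-type Strichartz estimates and the applications},
arXiv:2508.18827 (2025).

\bibitem{FM}
L.~G. Farah and L.~Molinet,
\emph{A note on the well-posedness in the energy space for the generalized ZK
equation posed on $\RT$}, arXiv:2306.07433 (2023).

\bibitem{GTV}
J.~Ginibre, Y.~Tsutsumi, and G.~Velo,
\emph{On the Cauchy problem for the Zakharov system},
J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{Gruenrock}
A.~Gr\"unrock,
\emph{A bilinear Airy-estimate with application to gKdV-3},
Differential Integral Equations \textbf{18} (2005), 1333--1339.

\bibitem{KPV}
C.~E. Kenig, G.~Ponce, and L.~Vega,
\emph{A bilinear estimate with applications to the KdV equation},
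J. Amer. Math. Soc. \textbf{9} (1996), 573--603.

\bibitem{Kinoshita}
S.~Kinoshita,
\emph{Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov
equation}, arXiv:1911.13265 (2019).

\bibitem{LPS}
F.~Linares, A.~Pastor, and J.-C. Saut,
\emph{Well-posedness for the ZK equation in a cylinder and on the background of
a KdV soliton}, Comm. Partial Differential Equations \textbf{35} (2010),
1674--1689.

\bibitem{MP}
L.~Molinet and D.~Pilod,
\emph{Bilinear Strichartz estimates for the Zakharov-Kuznetsov equation and
applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015),
347--371.

\bibitem{NK}
J.~Nowicki-Koth,
\emph{Strichartz estimates for the generalized Zakharov-Kuznetsov equation on
$\RT$ and applications}, J. Differential Equations \textbf{455} (2026), 113951;
arXiv:2506.15517.

\bibitem{NK2}
J.~Nowicki-Koth,
\emph{Low-regularity global well-posedness theory for the generalized
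Zakharov-Kuznetsov equation on $\RT$ and polynomial growth of higher Sobolev
norms}, arXiv:2603.24737 (2026).

\bibitem{TT}
H.~Takaoka and N.~Tzvetkov,
\emph{On 2D nonlinear Schr\"odinger equations with data on $\RT$},
J. Funct. Anal. \textbf{182} (2001), 427--442.

\bibitem{ZK}
V.~E. Zakharov and E.~A. Kuznetsov,
\emph{Three-dimensional solitons},
Sov. Phys. JETP \textbf{39} (1974), 285--286.

\end{thebibliography}

\end{document}
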